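\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The existence threshold for permutation binomials]
{The existence threshold for permutation binomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $q\ge 7$ be a prime power, and let $m>n>0$ satisfy $\gcd(m,n,q-1)=1$.
We show that $x^m+ax^n$ permutes $\F_q$ for some $a\in\F_q^*$ as soon as
$\gcd(m-n,q-1)>q(\log\log q)/\log q$. This halves the bound of Masuda and
Zieve, and it is best possible: in every characteristic, the statement becomes
false when the bound is multiplied by any constant less than $1$. In
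particular, the factor $\log\log q$, whose removal they proposed, is necessary.
We also show that infinitely many prime fields $\F_p$ have permutation
binomials with $\gcd(m-n,p-1)=o(p(\log\log p)/\log p)$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{permutation polynomial} over the finite field $\F_q$ is a polynomial
which induces a bijection $\F_q\to\F_q$. Their systematic study goes back to
Hermite~\cite{H} and Dickson~\cite{D}. Whether a monomial is a permutation
polynomial can be read off from its degree. For binomials, a basic question is
to decide for which exponents $m>n>0$ there is some $a\in\F_q^*$ such that
$x^m+ax^n$ permutes $\F_q$. It is necessary that $\gcd(m,n,q-1)=1$, and we call
a pair $m>n>0$ with this property \emph{admissible} for $\F_q$. We write
\[
k:=\gcd(m-n,q-1)\qquad\text{and}\qquad r:=(q-1)/k.
\]

Carlitz~\cite{C} and Carlitz and Wells~\cite{CW} used Weil's bound to produce a
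suitable $a$ when $\gcd(n,q-1)=1$ and $q$ is large in terms of $r$.
Laigle-Chapuy~\cite{LC} estimated the number of such $a$ in some cases. The
strongest general result known to us is due to Masuda and
Zieve~\cite[Thm.~1.5]{MZ}:

\begin{thm}[Masuda--Zieve]
\label{MZthm}
Let $q\ge 4$, and let $(m,n)$ be admissible for\/ $\F_q$. If
$k>2q(\log\log q)/\log q$, then $x^m+ax^n$ permutes\/ $\F_q$ for some
$a\in\F_q^*$.
\end{thm}

They suggested \cite[Rem.~3.7]{MZ} that it might be possible to remove the
factor $\log\log q$, and they found by computer that the condition
$k>2q/\log q$ suffices for all $q<10^6$. We determine the true threshold. First
we remove the factor $2$:

\begin{thm}
\label{main}
Let $q\ge 7$, and let $(m,n)$ be admissible for\/ $\F_q$. If
\[
\gcd(m-n,q-1)>\frac{q\log\log q}{\log q},
\]
then $x^m+ax^n$ permutes\/ $\F_q$ for some $a\in\F_q^*$.
\end{thm}

Next we show that, in spite of the numerical evidence, no further constant
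factor can be gained:

\begin{thm}
\label{sharp}
For every prime $p$ and every $\lambda<1$, there are infinitely many powers $q$
of $p$ for which $q-1$ has a divisor $k>\lambda q(\log\log q)/\log q$ such that
$x^{k+1}+ax$ does not permute\/ $\F_q$ for any $a\in\F_q$.
\end{thm}

The two proofs match closely enough to give the second term of the threshold as
well.

\begin{thm}
\label{second}
Fix a real number $c$, and consider the admissible pairs $(m,n)$ with
\[
\gcd(m-n,q-1)>\frac{q}{\log q}\bigl(\log\log q-\log\log\log q+c\bigr).
\]
If $c>1$ and $q$ is sufficiently large in terms of $c$, then for every such
pair there is some $a\in\F_q^*$ for which $x^m+ax^n$ permutes\/ $\F_q$. If
$c\le 0$, then this fails for infinitely many $q$ in each characteristic.
\end{thm}

The existence statements come from a new estimate for the number of permutation
binomials with given exponents.

\begin{thm}
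\label{count}
Let $(m,n)$ be admissible for\/ $\F_q$, with $r\ge 2$. Let $T$ be the number of
$a\in\F_q^*$ such that $x^m+ax^n$ permutes\/ $\F_q$, and let
$\varepsilon\in\{0,1,2\}$ be the number of elements of $\{m,n\}$ which are
coprime to $q-1$. Then
\[
\Bigl|\,T+\varepsilon-\frac{r!}{r^r}\,(q+1-r)\Bigr|
\le (r-2)\sqrt{(r-1)!}\,\sqrt{q}.
\]
\end{thm}

In the estimate of \cite[Thm.~1.5]{MZ}, the coefficient of $\sqrt q$ is
asymptotic to $r!$, and ours is roughly the square root of this. (For $r=2$ and
$r=3$, exact formulas were given by Oliveira and Brochero
Mart\'{\i}nez~\cite{OB}.) Each permutation binomial induces a permutation of
the $r$-th roots of unity, and Masuda and Zieve apply Weil's bound to each of
the $r!$ possible permutations separately. They point out that this is
wasteful. We treat all the permutations at once, by combining Weil's bound with
Parseval's identity and the Cauchy--Schwarz inequality. This device is familiar
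from work on the Chebotarev density theorem by Murty, Murty and
Saradha~\cite{MMS}; see also Murty and Scherk~\cite{MS} and
Bella\"{\i}che~\cite{Be}. Theorem~\ref{sharp} shows that for our problem it
gives the right answer.

The fields in Theorem~\ref{sharp} have large degree over their prime fields.
For $q=p$ prime, Masuda and Zieve~\cite[Thm.~1.3]{MZ} proved that every
permutation binomial satisfies $p-1\le k(k+1)$. Ayad, Belghaba and
Kihel~\cite{ABK} sharpened this to $p-1\le k(k-1)$, and Tang and Fan~\cite{TF}
recently found further restrictions for fixed $k$. It is conjectured in
\cite{MZ} that in fact $k>p/(2\log p)$. Theorem~\ref{main} produces examples
only when $k$ is larger than this by a factor of order $\log\log p$, but for
suitably chosen primes we can go below the threshold:

\begin{thm}
\label{primes}
There are an absolute constant $C$ and infinitely many primes $p$ with the
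following property. For some $a\in\F_p^*$ and some divisor $k$ of $p-1$ with
\[
k\le \frac{C\,p\log\log p}{(\log p)\log\log\log p},
\]
the binomial $x^m+ax^n$ permutes\/ $\F_p$ for every admissible pair $(m,n)$
with $\gcd(m-n,p-1)=k$.
\end{thm}

Some questions remain open. We do not improve the lower bound of order
$\sqrt p$ for $k$ over prime fields. We do not know whether the factor
$\log\log q$ can be removed from Theorem~\ref{main} when $q$ is required to be
prime. Finally, Theorem~\ref{second} leaves the range $0<c\le 1$ undecided.

In what follows, logarithms are natural, and for $s\mid(q-1)$ we write $\mu_s$
for the subgroup of $\F_q^*$ of order $s$. Section~\ref{sec non} contains the
proofs of Theorem~\ref{sharp} and of the negative half of Theorem~\ref{second}.
Theorems \ref{count} and~\ref{main}, and the positive half of
Theorem~\ref{second}, are proved in Section~\ref{sec exist}.
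Theorem~\ref{primes} is proved in Section~\ref{sec prime}.

\section{Nonexistence results}
\label{sec non}

We will deduce Theorem~\ref{sharp} from the following explicit statement.

\begin{thm}
\label{norm}
Let $Q$ be a prime power, and let $n,d>0$ be integers such that $n+d$ divides
$Q-1$. Put $q:=Q^d$ and $k:=(q-1)/(Q-1)$. Then there is no $a\in\F_q$ for which
$x^n(x^k+a)$ permutes\/ $\F_q$.
\end{thm}

Here, and in the later sections, we use a standard reduction to roots of unity;
compare \cite{WL} and \cite[Lemma~3.3]{MZ}.

\begin{lemma}
\label{crit}
Let $(m,n)$ be admissible for\/ $\F_q$. There is an integer $\nu>0$ with
$\nu(m-n)/k\equiv n\pmod r$. For any such $\nu$ and any $a\in\F_q$, the
polynomial $f(x):=x^m+ax^n$ permutes\/ $\F_q$ if and only if
\[
g_a(x):=x^{\nu}(x+a)^k
\]
permutes $\mu_r$. Moreover, $x^\nu$ permutes $\mu_r$ if and only if
$\gcd(n,q-1)=1$.
\end{lemma}

\begin{proof}
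The integer $(m-n)/k$ is coprime to $r$, so $\nu$ exists and
$\gcd(\nu,r)=\gcd(n,r)$. Admissibility says that $\gcd(n,k)=1$. Since $q-1=kr$,
the last assertion follows.

We have $f(0)=0$, and $f(\eta x)=\eta^nf(x)$ for $\eta\in\mu_k$. Hence $f$
sends each coset of $\mu_k$ in $\F_q^*$ either to $0$ or bijectively onto a
coset of $\mu_k$. So $f$ permutes $\F_q$ exactly when it induces a permutation
of $\F_q^*/\mu_k$. Both $x\mapsto x^k$ and $x\mapsto x^{m-n}$ induce bijections
$\F_q^*/\mu_k\to\mu_r$. Since $\nu(m-n)\equiv kn\pmod{q-1}$, we have
$f(x)^k=g_a(x^{m-n})$ for all $x\in\F_q^*$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norm}]
We may assume that $(n+k,n)$ is admissible. In Lemma~\ref{crit} we have $r=Q-1$
and $\mu_r=\F_Q^*$, and we can take $\nu=n$. Since $k=1+Q+\dots+Q^{d-1}$, every
$\zeta\in\F_Q^*$ satisfies
\[
g_a(\zeta)=h(\zeta),\qquad\text{where}\quad
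h(x):=x^n\prod_{i=0}^{d-1}\bigl(x+a^{Q^i}\bigr).
\]
Put $\ell:=r/(n+d)$, which is an integer with $0<\ell<r$. Then $h^\ell$ is
monic of degree $r$ and has no constant term. The sum
$\sum_{\zeta\in\mu_r}\zeta^i$ equals $0$ for $0<i<r$, and equals $-1$ for
$i=r$. Therefore
\[
\sum_{\zeta\in\mu_r}g_a(\zeta)^\ell=-1\ne 0=\sum_{\zeta\in\mu_r}\zeta^\ell,
\]
so $g_a$ does not permute $\mu_r$.
\end{proof}

\begin{remark}
Both ingredients of this proof are known. The passage from $\F_{Q^d}$ to $\F_Q$
was used by Zieve~\cite{Z} to construct permutation polynomials, and the power
sum is Hermite's~\cite{H}. The point here is to apply them with $d$ nearly as
large as $Q$, so that $r$ is much smaller than $\log q$.
\end{remark}

Taking $n=1$ and $d=Q-2$ gives the following consequence.

\begin{cor}
\label{family}
Let $Q\ge 4$ be a prime power, and put $q:=Q^{Q-2}$ and $k:=(q-1)/(Q-1)$. Then
$(k+1,1)$ is admissible for\/ $\F_q$, but $x^{k+1}+ax$ does not permute\/
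$\F_q$ for any $a\in\F_q$. As $Q\to\infty$ we have
$k\sim q(\log\log q)/\log q$, and for all sufficiently large $Q$ we have
\[
k>\frac{q}{\log q}\bigl(\log\log q-\log\log\log q\bigr).
\]
\end{cor}

\begin{proof}
Only the estimates for $k$ need proof. Put $r:=Q-1$ and
$L:=\log q=(r-1)\log(r+1)$. Then
\[
\frac{kL}{q}=\Bigl(1-\frac1q\Bigr)\frac{L}{r}
=\log r+O\Bigl(\frac{\log r}{r}\Bigr)
\]
and $\log L=\log r+\log\log r+O(1/r)$. Thus $kL/q\sim\log L$. Also
\[
\log L-\log\log L
=\log r-\log\Bigl(1+\frac{\log\log r}{\log r}\Bigr)+O\Bigl(\frac1r\Bigr),
\]
and this is less than $kL/q$ when $r$ is large.
\end{proof}

Letting $Q$ run through the powers of a fixed prime, we obtain
Theorem~\ref{sharp} and the case $c\le 0$ of Theorem~\ref{second}.

\begin{remark}
The constant in Theorem~\ref{main} is also optimal for each fixed odd $n$. Let
$Q>n+1$ be a prime with $Q\equiv -1\pmod n$, and apply Theorem~\ref{norm} with
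$d=Q-1-n$. Since $d$ is odd, we have $k\equiv 1\pmod n$, so $(n+k,n)$ is
admissible. As before, $k\sim q(\log\log q)/\log q$ when $Q\to\infty$.
\end{remark}

\section{Existence results}
\label{sec exist}

We first prove Theorem~\ref{count}, by means of two lemmas, and then derive the
existence statements from it. Fix an admissible pair $(m,n)$ with $r\ge 2$, and
let $\nu$ and $g_a$ be as in Lemma~\ref{crit}. Put $\delta:=r!/r^r$.

Let $V$ be the group of all maps $\mu_r\to\mu_r$ under pointwise
multiplication, and let $S\subset V$ be the set of bijections. Fix an injective
homomorphism $\iota\colon\mu_r\to\C^*$. The characters of $V$ are the functions
\[
\psi_j(v):=\prod_{\zeta\in\mu_r}\iota(v(\zeta))^{j_\zeta},
\]
where $j=(j_\zeta)_{\zeta\in\mu_r}$ runs through the tuples of integers with
$0\le j_\zeta<r$. Let $J$ be the set of those $j$ for which $r$ divides
$\sum_\zeta j_\zeta$, so that $\#J=r^{r-1}$.

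\begin{lemma}
\label{fourier}
The indicator function of $S$ can be written as $\sum_{j\in J}c_j\psi_j$, where
$c_0=\delta$ and $\sum_{j\in J}|c_j|\le\sqrt{(r-1)!}$.
\end{lemma}

\begin{proof}
By Fourier inversion on $V$, the indicator function is $\sum_j c_j\psi_j$,
summed over all tuples $j$, where
\[
c_j=r^{-r}\sum_{v\in S}\overline{\psi_j(v)}.
\]
Thus $c_0=\delta$, and Parseval's identity gives $\sum_j|c_j|^2=\delta$. Let
$\eta$ generate $\mu_r$. The map $v\mapsto\eta v$ permutes $S$ and multiplies
$\psi_j(v)$ by $\iota(\eta)^{\sum_\zeta j_\zeta}$, so $c_j=0$ unless $j\in J$.
By the Cauchy--Schwarz inequality,
$\sum_{j\in J}|c_j|\le (r^{r-1}\delta)^{1/2}=\sqrt{(r-1)!}$.
\end{proof}

Put $g_\infty(x):=x^\nu$ and $U:=(\F_q\setminus(-\mu_r))\cup\{\infty\}$. Then
$\#U=q+1-r$, and for each $a\in U$ the polynomial $g_a$ defines an element
of~$V$.

We use Weil's bound in the following form \cite[Thm.~5.41]{LN}. Let $\chi$ be a
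character of $\F_q^*$ of order $r>1$, extended by $\chi(0)=0$. If
$G\in\F_q[x]$ has exactly $w$ distinct roots in $\overline{\F}_q$, and is not a
constant times an $r$-th power, then
$|\sum_{t\in\F_q}\chi(G(t))|\le(w-1)\sqrt q$.

\begin{lemma}
\label{weil}
For every nonzero $j\in J$ we have
$\bigl|\sum_{a\in U}\psi_j(g_a)\bigr|\le (r-2)\sqrt q$.
\end{lemma}

\begin{proof}
The character $\chi(x):=\iota(x^k)$ of $\F_q^*$ has order $r$. Put
$H(x):=\prod_{\zeta\in\mu_r}(x+\zeta)^{j_\zeta}$. For
$a\in U\setminus\{\infty\}$ we have $\psi_j(g_a)=\psi_j(g_\infty)\chi(H(a))$,
so
\begin{equation}
\label{complete}
\Bigl|\sum_{a\in U}\psi_j(g_a)\Bigr|
=\Bigl|1+\sum_{a\in\F_q}\chi(H(a))-\sum_{a\in-\mu_r}\chi(H(a))\Bigr|.
\end{equation}
Let $s$ be the number of $\zeta$ with $j_\zeta\ne 0$. Since $\deg H$ is a
positive multiple of $r$, we have $s\ge 2$. Choose $\xi\in\mu_r$ with
$j_\xi\ne 0$. For $t\in\F_q^*$ we have
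\[
H(t^{-1}-\xi)=t^{-\deg H}G(t),\qquad\text{where}\quad
G(t):=\prod_{\zeta\ne\xi}\bigl(1+(\zeta-\xi)t\bigr)^{j_\zeta}.
\]
Now $\chi(t^{-\deg H})=1$, $H(-\xi)=0$ and $G(0)=1$. Hence
\[
1+\sum_{a\in\F_q}\chi(H(a))=\sum_{t\in\F_q}\chi(G(t)).
\]
The polynomial $G$ has $s-1\ge 1$ distinct roots, each of multiplicity less
than $r$, so this sum has absolute value at most $(s-2)\sqrt q$. The last sum
in \eqref{complete} has $r-s$ nonzero terms. Therefore \eqref{complete} is at
most $(s-2)\sqrt q+(r-s)\le(r-2)\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
If $a\in-\mu_r$, then $g_a$ has a root in $\mu_r$, and so does not permute
$\mu_r$. By Lemma~\ref{crit}, it follows that $T$ is the number of
$a\in U\setminus\{0,\infty\}$ with $g_a\in S$. The same lemma shows that
$g_0\in S$ if and only if $\gcd(m,q-1)=1$, and that $g_\infty\in S$ if and only
if $\gcd(n,q-1)=1$. By Lemma~\ref{fourier},
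\[
T+\varepsilon=\#\{a\in U: g_a\in S\}
=\sum_{j\in J}c_j\sum_{a\in U}\psi_j(g_a).
\]
The term $j=0$ equals $\delta(q+1-r)$. By Lemmas \ref{fourier} and~\ref{weil},
the sum of the other terms has absolute value at most
$(r-2)\sqrt{(r-1)!}\,\sqrt q$.
\end{proof}

The argument in \cite{MZ} gives existence when $q>r^{2r+2}$. We can replace
this bound by
\[
B_r:=\frac{r^{2r+1}}{r!}.
\]

\begin{cor}
\label{exist}
If $(m,n)$ is admissible for\/ $\F_q$, with $r\ge 2$ and $q\ge B_r$, then
$T>0$.
\end{cor}

\begin{proof}
The hypothesis says that $\delta\sqrt q\ge r\sqrt{(r-1)!}$. Since
$r!\le r^{r-1}$, we have $\delta(r-1)<1$ and $q\ge r^{r+2}\ge 16$. Now
Theorem~\ref{count} gives $T+\varepsilon>2\sqrt{(r-1)!}\,\sqrt q-1\ge 7$.
\end{proof}

From $r!\ge\sqrt{2\pi r}\,(r/e)^r$ and $\log x\le x/e$, we obtain
\begin{equation}
\label{stirling}
B_r\le\sqrt{\frac{r}{2\pi}}\,(er)^r
\le\bigl(e^{1+1/(4\pi e)}\,r\bigr)^r<(2.8\,r)^r.
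\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
If $r=1$, then Lemma~\ref{crit} shows that every $a\notin\{0,-1\}$ works. If
$r=2$, then Theorem~\ref{count} gives $T=(q-1)/2-\varepsilon\ge 1$. So assume
$r\ge 3$, and put $L:=\log q$. The hypothesis implies
\begin{equation}
\label{hyp}
r<L/\log L.
\end{equation}
The function $t/\log t$ decreases on $(1,e]$ and increases on $[e,\infty)$, and
its value at $t=\log 7$ is less than $3$. Since $L\ge\log 7$, it follows that
$L>e$. At $t=4.5$, $8.5$, $12.5$ and $16.8$, the values of $t/\log t$ are less
than $3$, $4$, $5$ and $6$, respectively.

Suppose $r\ge 6$. Then $L>16.8$, so $\log L>2.8$, and \eqref{hyp} gives
$L>2.8\,r$. Using \eqref{hyp} again, and then \eqref{stirling}, we find that
\[
q=e^L>L^r>(2.8\,r)^r>B_r.
\]
Thus $T>0$ by Corollary~\ref{exist}.

For $r=3,4,5$ we have $L>4.5$, $8.5$, $12.5$, respectively, so $q>q_r$, where
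$q_3:=90$, $q_4:=4900$ and $q_5:=268000$. Theorem~\ref{count} gives
$T+2\ge\Phi_r(q)$, where
\begin{align*}
\Phi_3(x)&:=\tfrac{2}{9}(x-2)-\sqrt{2x}, & \Phi_3(q_3)&>6,\\
\Phi_4(x)&:=\tfrac{3}{32}(x-3)-2\sqrt{6x}, & \Phi_4(q_4)&>100,\\
\Phi_5(x)&:=\tfrac{24}{625}(x-4)-3\sqrt{24x}, & \Phi_5(q_5)&>2000.
\end{align*}
Each $\Phi_r$ is a quadratic polynomial in $\sqrt x$ with positive leading
coefficient and negative constant term, so it is increasing from any point at
which it is positive. Hence $T>0$ in these cases too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
The case $c\le 0$ was treated in Section~\ref{sec non}, so let $c>1$. As in the
previous proof, we may assume $r\ge 2$. With $L:=\log q$, the hypothesis
implies that for large $q$ we have
\[
r<R:=\frac{L}{\log L-\log\log L+c}.
\]
As $q\to\infty$ we have $R\sim L/\log L$, so
$\log R=\log L-\log\log L+o(1)=L/R-c+o(1)$. By \eqref{stirling},
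\[
\log B_r\le R(\log R+1)+\tfrac12\log R=L-(c-1+o(1))R.
\]
Thus $B_r<q$ when $q$ is large, and Corollary~\ref{exist} applies.
\end{proof}

The expected asymptotic formula holds throughout the range of
Theorem~\ref{main}.

\begin{cor}
As $q\to\infty$ we have $T\sim q\,r!/r^r$, uniformly over all admissible pairs
with $2\le r\le(\log q)/\log\log q$.
\end{cor}

\begin{proof}
Put $L:=\log q$. By \eqref{stirling},
\[
B_r\le\Bigl(\frac{2.8\,L}{\log L}\Bigr)^{L/\log L}
=q\Bigl(\frac{2.8}{\log L}\Bigr)^{L/\log L}=o(q).
\]
Since $1/\delta\le B_r$ and $\varepsilon+\delta(r-1)<3$, Theorem~\ref{count}
gives $|T/(\delta q)-1|\le\sqrt{B_r/q}+3B_r/q=o(1)$.
\end{proof}

\begin{remark}
By Corollary~\ref{family}, this range for $r$ cannot be enlarged by any
constant factor. The hypothesis $q\ge 7$ in Theorem~\ref{main} is also needed:
for $q=5$ and $(m,n)=(3,1)$ the inequality in that theorem holds, but
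Theorem~\ref{count} gives $T=0$.
\end{remark}

\begin{remark}
Our results can also be stated for a fixed value of $r\ge 3$. Every $q$ for
which some admissible pair with this $r$ has $T=0$ is less than
$\sqrt{r/(2\pi)}\,(er)^r$. When $r+1$ is a prime power, $q=(r+1)^{r-1}$ is such
a value. The ratio $e^{r+o(r)}$ between these two numbers corresponds to the
undecided range $0<c\le 1$ in Theorem~\ref{second}.
\end{remark}

\section{Prime fields}
\label{sec prime}

So far we have fixed the field and searched for $a$. To prove
Theorem~\ref{primes} we instead fix $a$ to be a root of unity, and search for
the field. We write $\phi$ for Euler's function.

\begin{thm}
\label{split}
There is an absolute constant $C_1$ with the following property. For every even
$r\ge 2$ there are a prime $p\equiv 1\pmod{2r^2}$ with
$\log p\le C_1\phi(r)\log r$, and an element $a\in\F_p^*$, such that
$x^m+ax^n$ permutes\/ $\F_p$ for every admissible pair with
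$\gcd(m-n,p-1)=(p-1)/r$.
\end{thm}

As in \cite{CW} and \cite{WL}, we will arrange that $(x+a)^k$ is constant on
$\mu_r$. The prime comes from the following theorem of Weiss~\cite{W}; see
\cite[Thm.~1.1]{TZ} for a version with explicit exponents.

\begin{lemma}[Weiss]
\label{weiss}
There is an absolute constant $C_0$ with the following property. Let $M/K$ be
an abelian extension of number fields. Let $N:=[K:\Q]$, let $D$ be the absolute
value of the discriminant of $K$, and let $F$ be the largest absolute norm of
the conductor of a character of $\Gal(M/K)$. Then some prime of $K$ which
splits completely in $M$ has as its norm a prime number
$p\le(2N^NDF)^{C_0}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{split}]
Let $\theta\in\C$ be a root of unity of order $2r^2$, and put
$\omega:=\theta^r$ and $K:=\Q(\omega)$. Since $\omega$ has order $2r$ and $r$
is even, we have $N=2\phi(r)\le r$ and $D\le(2r)^N$. For $0\le i<r$ put
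$u_i:=\omega+\omega^{2i}$. As $r$ is even, $\prod_i(x+\omega^{2i})=x^r-1$, and
hence
\begin{equation}
\label{units}
\prod_{i=0}^{r-1}u_i=\omega^r-1=-2.
\end{equation}
Let $M$ be obtained from $K$ by adjoining $r$-th roots of
$\omega,u_0,\dots,u_{r-1}$. Then $\theta\in M$, and $M/K$ is abelian of
exponent dividing $r$. By \eqref{units}, each $u_i$ is a unit at all primes not
dividing $2$, so $M/K$ is unramified at all primes not dividing $r$. Also $K$
has no real places.

Let $\mathfrak l$ be a prime of $K$ dividing $r$. If $u\equiv 1\pmod{r^3}$ in
the ring of integers of $K_{\mathfrak l}$, then $u$ is an $r$-th power in
$K_{\mathfrak l}$, by Hensel's lemma applied to $x^r-u$ at $x=1$. By local
class field theory, the conductor of each character of $\Gal(M/K)$ therefore
divides $r^3$, so $F\le r^{3N}$. Thus $2N^NDF\le r^{7N}$. Lemma~\ref{weiss} now
gives a prime $\mathfrak p$ of $K$ which splits completely in $M$ and has prime
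norm $p$, with $\log p\le 14C_0\,\phi(r)\log r$.

Each prime factor of $r$ has larger ramification index in $\Q(\theta)$ than in
$K$. Hence every prime of $K$ dividing $r$ ramifies in $M$, and so $p\nmid r$.
In particular, $p$ is odd. Let $\mathfrak P$ be a prime of $M$ over
$\mathfrak p$. Its residue field is $\F_p$, and the image of $\theta$ there has
order $2r^2$, so $p\equiv 1\pmod{2r^2}$.

Let $a\in\F_p^*$ be the image of $\omega$, and put $k:=(p-1)/r$. The elements
$\zeta+a$ with $\zeta\in\mu_r$ are the images of the $u_i$. They are nonzero by
\eqref{units}, and they are $r$-th powers by the definition of $M$. Thus
$(\zeta+a)^k=1$ for all $\zeta\in\mu_r$.

Finally, let $(m,n)$ be admissible with $\gcd(m-n,p-1)=k$. Then $\gcd(n,k)=1$,
and since $r\mid k$ it follows that $\gcd(n,p-1)=1$. In the notation of
Lemma~\ref{crit}, the polynomial $g_a$ agrees on $\mu_r$ with $x^\nu$, which
permutes $\mu_r$. Hence $x^m+ax^n$ permutes $\F_p$.
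\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
Let $r$ be the product of the primes up to $y$, where $y\ge 5$. The estimates
of Chebyshev and Mertens give $\phi(r)=O(r/\log\log r)$. So the prime $p$ from
Theorem~\ref{split} satisfies
\[
\log p\le \frac{C\,r\log r}{\log\log r}
\]
for an absolute constant $C\ge 1$. We claim that
\[
r\ge\frac{(\log p)\log\log\log p}{C\log\log p}.
\]
This is clear if $r\ge\log p$. If $r<\log p$, it follows from the previous
inequality, because $(\log t)/\log\log t$ is increasing for $t\ge 16$ and
$r\ge 30$. Thus $k:=(p-1)/r$ satisfies the required bound. Since $p>r$, we
obtain infinitely many primes as $y\to\infty$.
\end{proof}

\end{document}
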